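\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\smax}{\mathbb{S}_{\max}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\val}{\mathrm{v}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
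\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Eigenvectors, Inertia and Orthogonal Decompositions of Matrices
over Symmetrized Tropical Algebras and Valued Ordered Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the generic asymptotics of the nonzero eigenvalues of a square
matrix over a valued field, and of the associated eigenvectors, with no
positivity assumption. If the valuations of the entries avoid finitely many
explicit hyperplanes, then the signs and valuations of the entries determine
the valuations of all the coordinates of these eigenvectors, and their signs
when the eigenvalue is real. They also determine the sign and valuation of the
real part of every eigenvalue, which gives a tropical Routh--Hurwitz criterion.
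For arbitrary valuations and generic leading coefficients, we show that the
valuations of the eigenvectors are columns of a tropical adjugate matrix, and
we count the eigenvalues attached to each critical component. The results on
eigenvectors also hold within the class of symmetric matrices. We deduce
strongly polynomial algorithms for the singular value, QR and symmetric
eigenvalue decompositions of arbitrary matrices over the symmetrized tropical
semiring, answering a question of De Schutter and De Moor.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that only the signs and the orders of magnitude of the entries of a
real matrix are known. What can be said about its eigenvalues and eigenvectors?
These data form a matrix $A$ over the symmetrized tropical semiring $\smax$
\cite{BCOQ}. The question is then to describe the spectral elements of the
lifts of $A$ to a real closed valued field.

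The moduli of the eigenvalues are well understood. Generically, their
valuations are the roots of the tropical characteristic polynomial
\cite{Murota,ABG,ABG16}, and Hook \cite{Hook} proved a similar result for
singular values. Less is known about eigenvectors. Akian, Bapat and Gaubert
\cite[Th.~6.1]{ABG} gave a formula which holds under structural assumptions,
and which only bounds a coordinate whose predicted coefficient vanishes. They
pointed out that it was not known when this formula determines all the
coordinates. Usevich and Barthelm\'e \cite{UB} studied the limits of the
eigenvectors of perturbed symmetric matrices, and Gorban and Radulescu
\cite{GR} treated linear reaction networks with well separated constants. On
the tropical side, Izhakian and Rowen \cite{IR} and Nishida, Watanabe and
Watanabe \cite{NWW} attached vectors to all the roots of the characteristic
polynomial. Akian, Gaubert, Kiani and Tavakolipour \cite{AGKT} connected the
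two sides for tropical positive definite matrices. They showed that the signed
valuations of the eigenvalues are the diagonal entries, and that those of the
eigenvectors are generically columns of an adjugate matrix over $\smax$.

Without positive definiteness, a second problem appears. An eigenvalue can be
purely imaginary at first order, even for generic data. Its leading term then
says nothing about stability. Classical results cover stability for all
magnitudes with given signs \cite{QR}, and multiscale matrices with real
spectra \cite{FF}. Clarke \cite{Clarke} proposed to examine the dominant
monomials of the Hurwitz determinants, which have exponentially many terms.

A third problem is algorithmic. De Schutter and De Moor \cite{DD} proved that
every matrix over $\smax$ has a singular value decomposition and a QR
decomposition. They computed these by solving extended linear complementarity
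problems, which are NP-hard in general, and asked for efficient algorithms.

\subsection{Main results}

We treat these three problems together. Call $A$ \emph{generic} if the moduli
of its nonzero entries satisfy no linear relation with integer coefficients
bounded by $6n$, where $n$ is the size of $A$. The zero pattern is arbitrary.
\begin{enumerate}
\item For every lift of a generic matrix, and every nonzero eigenvalue, the
leading term of each coordinate of the eigenvector is given by an optimal
assignment. For a real eigenvalue, the signed valuation of the eigenvector is a
column of an adjugate matrix over $\smax$ (Theorem~\ref{th:vec}). The same
holds for symmetric matrices.
\item For every lift of a generic matrix, the signed valuations of the real and
imaginary parts of all the eigenvalues depend only on $A$. The real part of a
nearly imaginary eigenvalue is given by an optimal odd closed walk
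(Theorem~\ref{th:odd}). This yields the inertia and a necessary and sufficient
condition for stability (Corollary~\ref{cor:RH}). The characteristic polynomial
over $\smax$ does not contain this information (Example~\ref{ex:RH}).
\item For every $A$, and lifts with generic leading coefficients, the
valuations of the eigenvectors are indexed by the components of a critical
graph, with explicit multiplicities (Theorem~\ref{th:free}). This gives the
generic first order asymptotics of all their coordinates.
\item Singular value, QR and symmetric eigenvalue decompositions over $\smax$
can be computed in strongly polynomial time, with no genericity assumption
(Theorem~\ref{th:dec}).
\end{enumerate}

The use of adjugate columns comes from \cite{IR,AGKT}. The difficulty is that
an eigenvalue depends on the entries, so that a cofactor evaluated at an
eigenvalue may involve cancellations. We show that all the ties between
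monomials are multiples of a single relation, and we choose a column in which
this relation cannot occur. The same idea controls the real parts. Ties among
the data are then removed by an infinitesimal perturbation of the valuation.

We do not describe the kernel of a singular lift. Nor do we settle whether all
the coefficients of the tropical characteristic polynomial can be computed in
polynomial time, a problem recalled in \cite{AGKT}. Our algorithms do not need
these coefficients.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:gen} deals with
eigenvalues and eigenvectors of generic matrices, and Section~\ref{sec:real}
with real parts. Section~\ref{sec:free} treats arbitrary moduli.
Section~\ref{sec:app} contains the algorithms and the application to parametric
families.

\section{Definitions and elementary properties}\label{sec:def}

\subsection{Signed valuations}

Let $\Gamma$ be a divisible totally ordered abelian group, written additively.
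The semiring $\smax=\smax(\Gamma)$ consists of a zero $\zero$, of modulus
$-\infty$, and of three elements $\gamma$, $\ominus\gamma$, $\gamma^\circ$ of
modulus $\gamma$ for each $\gamma\in\Gamma$. They are called positive, negative
and balanced. In a product, moduli are added and signs are multiplied, a
balanced factor making the product balanced. In a sum, only the terms of
largest modulus count, and the result is balanced unless these terms are all
positive or all negative. The \emph{signed} elements are $\zero$ and the
positive and negative ones. We write $a\bal b$ if $a\ominus b$ is balanced or
zero. Matrix products, determinants and adjugates are defined by the usual
formulas. An \emph{$\smax$-eigenvalue} of $A$ is a signed element $g$ such that
$\det(gI\ominus A)\bal\zero$. See \cite{BCOQ,AGKT} for details.

Let $\cL$ be a real closed field with a surjective convex valuation
$\val:\cL\to\Gamma\cup\{-\infty\}$. Thus $\val(xy)=\val(x)+\val(y)$,
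$\val(x+y)\le\max(\val(x),\val(y))$, and $0\le x\le y$ implies
$\val(x)\le\val(y)$. An example is the field of real Hahn series with exponents
in $\Gamma$, with $\val(t^\gamma)=\gamma$. Nonzero rational numbers have
valuation $0$. The \emph{signed valuation} $\sv(x)$ is the signed element with
the sign of $x$ and modulus $\val(x)$. The valuation extends to the algebraic
closure $\cK=\cL(\ii)$ by $\val(x+\ii y)=\max(\val(x),\val(y))$. We write
$o(1)$ for an element of negative valuation, and $x\sim y$ if $y\neq0$ and
$x=y(1+o(1))$.

We use the Newton polygon theorem in the following standard form.

\begin{lemma}\label{lem:newton}
Let $f=\sum_kf_kX^k\in\cK[X]$ be nonzero, and let $\gamma\in\Gamma$. The number
of roots of $f$ of valuation $\gamma$, counted with multiplicities, is the
difference between the largest and the smallest $k$ maximizing
$\val(f_k)+k\gamma$. If the only maximizers are $k$ and $k+\nu$, then each
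solution of $X^\nu=-f_k/f_{k+\nu}$ is equivalent to exactly one of these roots.
\end{lemma}

\subsection{Expansions of the determinant and of the adjugate}

Let $A=(a_{ij})$ be an $n\times n$ matrix with signed entries. We consider two
settings.
\begin{itemize}
\item[(U)] In the \emph{unstructured} setting, $E$ is the set of pairs $(i,j)$
with $a_{ij}\ne\zero$. A \emph{lift} of $A$ is a matrix $\bA$ over $\cL$ with
$\sv(\bA)=A$.
\item[(S)] In the \emph{symmetric} setting, $A$ is symmetric, $(i,j)$ and
$(j,i)$ are the same element of $E$, and lifts are required to be symmetric.
\end{itemize}
Unless stated otherwise, the results hold in both settings. We put $w_e=|a_e|$,
and we denote by $\ba=(\ba_e)_{e\in E}$ the nonzero entries of a lift. Let $Y$
be the matrix with an indeterminate $y_e$ in each position $e\in E$ and zeros
elsewhere.

For $\alpha\in\Z^E$ and $\gamma\in\Gamma$, the \emph{length} and the
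\emph{weight} of $\alpha$ are
\[
\ell(\alpha)=\sum_e\alpha_e,\qquad
\omega_\gamma(\alpha)=\sum_e\alpha_e(w_e-\gamma).
\]
We denote by $\deg_r\alpha$ the sum of the $\alpha_e$ over the pairs $e$
containing the node $r$, the pair $(r,r)$ being counted twice. These three maps
are additive in $\alpha$.

\begin{lemma}\label{lem:exp}
Let $Z=\diag(z_1,\dots,z_n)$. Then
\begin{align}
\det(Z-Y)&=\sum_{\cC}(-1)^{\#\cC}\,y^{\cC}\prod_{i\notin\cC}z_i,\label{eq:det}\\
(Z-Y)^{\adj}_{jr}&=\sum_{(p,\cC)}(-1)^{\#\cC}\,y^{p}y^{\cC}
\prod_{i\notin p\cup\cC}z_i.\label{eq:adj}
\end{align}
Here $\cC$ is a set of disjoint directed cycles of the graph of $A$, $p$ is an
elementary path from $j$ to $r$ disjoint from $\cC$, and $y^p$, $y^{\cC}$ are
the products of the variables along their arcs. In each of these sums, two
terms with the same exponent in $y$ are equal.
\end{lemma}

\begin{proof}
These classical formulas \cite{Coates} follow from the cycle decomposition of
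permutations. In both settings, the exponent determines the underlying
undirected multigraph. Its components are the cycles, including loops and
doubled edges, and the path. So the exponent determines $\#\cC$ and the set of
uncovered nodes.
\end{proof}

For $Z=XI$, the term of exponent $\alpha$ is $\pm y^\alpha X^{n-\ell(\alpha)}$
in \eqref{eq:det}, and $\pm y^\alpha X^{n-1-\ell(\alpha)}$ in \eqref{eq:adj}.
When $y=\ba$ and $\val(X)=\gamma$, its valuation is $\omega_\gamma(\alpha)$ up
to a constant. A term, or its exponent, is \emph{optimal at $\gamma$} if it has
maximal weight in its sum.

Let $\cB$ be the bipartite multigraph on the rows and columns with a
\emph{$y$-edge} $(i,j)$ of value $-y_{ij}$ and weight $w_{ij}$ for each
$a_{ij}\neq\zero$, and an \emph{$X$-edge} $(i,i)$ of value $X$ and weight
$\gamma$ for each $i$. The terms of \eqref{eq:det} correspond to the perfect
matchings of $\cB$. Those of \eqref{eq:adj} correspond to the perfect matchings
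of $\cB$ with row $r$ and column $j$ deleted. Finding an optimal term is
therefore an assignment problem.

\subsection{Tropical eigenvalues and genericity}

An element $\gamma\in\Gamma$ is a \emph{tropical eigenvalue} of $A$ if the
optimal exponents of the determinant at $\gamma$ do not all have the same
length. Its \emph{multiplicity} is the difference between the largest and the
smallest of these lengths. These are the finite algebraic eigenvalues of $|A|$
in the sense of \cite{AGKT}.

\begin{definition}\label{def:gen}
The matrix $A$ is \emph{generic} if $\sum_eu_ew_e\neq0$ for every nonzero
$u\in\Z^E$ with $\|u\|_\infty\le6n$.
\end{definition}

\section{Eigenvalues and eigenvectors of generic matrices}\label{sec:gen}

\subsection{The critical relation}

Let $A$ be generic, and let $\gamma$ be a tropical eigenvalue of multiplicity
$\nu$. Choose optimal exponents $\alpha^-$ and $\alpha^+$ of the determinant,
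of smallest and largest length. We call $\beta=\alpha^+-\alpha^-$ the
\emph{critical relation}. It satisfies $\omega_\gamma(\beta)=0$ and
$\ell(\beta)=\nu\le n$. Moreover $\|\beta\|_\infty\le2$, and
$\|\beta\|_\infty=1$ in setting (U).

A node $r$ is a \emph{pivot} of $\gamma$ if $\deg_r\beta\ne0$, that is, if it
is covered by exactly one of the two families of cycles. Pivots exist because
$\sum_r\deg_r\beta=2\nu$.

\begin{lemma}\label{lem:tie}
Let $\delta\in\Z^E$ satisfy $\|\delta\|_\infty\le2$ and
$|\ell(\delta)|\,\|\beta\|_\infty\le4n$. If $\omega_\gamma(\delta)=0$, then
$\delta=(\ell(\delta)/\nu)\beta$.
\end{lemma}

\begin{proof}
The vector $u=\nu\delta-\ell(\delta)\beta$ has length $0$ and weight $0$, so
$\sum_eu_ew_e=0$. Since $\|u\|_\infty\le2n+4n$, we get $u=0$.
\end{proof}

The exponents in \eqref{eq:det} and \eqref{eq:adj} have entries in $\{0,1,2\}$
and lengths between $0$ and $n$. So their differences satisfy the two bounds of
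the lemma.

\begin{lemma}\label{lem:two}
The only optimal exponents of the determinant at $\gamma$ are $\alpha^-$ and
$\alpha^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tie}, an optimal exponent has the form
$\alpha=\alpha^-+s\beta$ with $0\le s\le1$. If $r$ is a pivot, then
$\{\deg_r\alpha^-,\deg_r\alpha^+\}=\{0,2\}$. Since $\deg_r\alpha\in\{0,2\}$, we
get $s\in\{0,1\}$.
\end{proof}

\subsection{Eigenvalues}

Let $c^\pm$ be the coefficient of $y^{\alpha^\pm}X^{n-\ell(\alpha^\pm)}$ in
$\det(XI-Y)$. It is a nonzero integer by Lemma~\ref{lem:exp}. Given a lift, put
\[
\mu_\gamma=-(c^+/c^-)\,\ba^\beta .
\]
Its signed valuation depends only on $A$. The next statement is a signed form
of the results on eigenvalues in \cite{Murota,ABG}.

\begin{proposition}\label{prop:val}
Let $\bA$ be any lift of a generic matrix $A$. The nonzero eigenvalues of $\bA$
are simple, and their valuations are the tropical eigenvalues of $A$. If
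$\gamma$ has multiplicity $\nu$, there are $\nu$ eigenvalues of valuation
$\gamma$, one equivalent to each solution of $X^\nu=\mu_\gamma$. The signed
valuations of the nonzero eigenvalues lying in $\cL$ are exactly the nonzero
$\smax$-eigenvalues of $A$.
\end{proposition}

\begin{proof}
By genericity, distinct exponents of the same length have distinct weights. So
each coefficient of $\det(XI-\bA)$ is equivalent to its dominant monomial, or
is an empty sum. The first two assertions follow from Lemmas~\ref{lem:newton}
and~\ref{lem:two}.

An eigenvalue equivalent to an element of $\cL$ is equivalent to its conjugate,
hence equal to it. So the signed valuations in question are the signed
solutions of $g^\nu=\sv(\mu_\gamma)$, as $\gamma$ varies. On the other hand,
let $g\ne\zero$ be signed. If $|g|$ is not a tropical eigenvalue, a single
exponent is optimal, and $\det(gI\ominus A)$ is positive or negative. If
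$|g|=\gamma$, this determinant is balanced exactly when the terms of exponents
$\alpha^-$ and $\alpha^+$ have opposite signs, that is, when
$g^\nu=\sv(\mu_\gamma)$.
\end{proof}

\subsection{Eigenvectors}

\begin{theorem}\label{th:vec}
Let $\bA$ be any lift of a generic matrix $A$. Let $\lambda\ne0$ be an
eigenvalue of $\bA$, and let $r$ be a pivot of $\gamma=\val(\lambda)$. Then
$x=(\lambda I-\bA)^{\adj}_{:,r}$ is an eigenvector associated to $\lambda$.
\begin{enumerate}
\item If the graph of $A$ has no path from $j$ to $r$, then $x_j=0$. Otherwise,
the sum \eqref{eq:adj} has a unique optimal exponent $\alpha$ at $\gamma$. If
$c\in\Z\setminus\{0\}$ is its coefficient, then
\[
x_j\sim c\,\ba^{\alpha}\lambda^{n-1-\ell(\alpha)}.
\]
\item If $\lambda\in\cL$, then
$\sv(x)=(\sv(\lambda)I\ominus A)^{\adj}_{:,r}$. In particular, this column is
signed.
\end{enumerate}
\end{theorem}

\begin{proof}
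Without a path from $j$ to $r$, the sum \eqref{eq:adj} is empty. Otherwise, let
$\delta$ be the difference of two optimal exponents. By Lemma~\ref{lem:tie},
$\delta$ is a multiple of $\beta$. All the exponents in \eqref{eq:adj} have the
same degree at $r$, namely $1$ if $j\ne r$ and $0$ if $j=r$. So
$\deg_r\delta=0$. As $\deg_r\beta\ne0$, we get $\delta=0$. By
Lemma~\ref{lem:exp}, the optimal terms are all equal, which proves (1).

Taking $j=r$ shows that $x_r\ne0$. Since
$(\lambda I-\bA)(\lambda I-\bA)^{\adj}=0$, the vector $x$ is an eigenvector.

Finally, the entry $(j,r)$ of the adjugate over $\smax$ is the sum of the
signed valuations of the terms of \eqref{eq:adj}. The terms of largest
valuation are equal, so this sum is $\sv(x_j)$.
\end{proof}

\begin{corollary}\label{cor:sym}
In setting (S), let $A$ be generic. Every tropical eigenvalue $\gamma$ has
multiplicity $1$ or $2$. It gives one eigenvalue equivalent to $\mu_\gamma$ in
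the first case, and two eigenvalues equivalent to $\pm\sqrt{\mu_\gamma}$ in the
second. The signed valuations of the associated unit eigenvectors depend only
on $A$, up to a global sign for each vector.
\end{corollary}

\begin{proof}
All the eigenvalues of a symmetric lift lie in $\cL$, so all the solutions of
$X^\nu=\mu_\gamma$ do. Hence $\nu\le2$. The last assertion follows from
Theorem~\ref{th:vec}, since $\val(\|x\|_2)=\max_j\val(x_j)$.
\end{proof}

If $A$ is tropical positive definite, the only pivot of $a_{kk}$ is $k$, and we
find the column used in \cite{AGKT}. In general, the choice of a pivot matters.

\begin{example}
Let $a,b,c>0$ have generic valuations $\val(a)>\val(b)>\val(c)$, and let
\[
\bA=\begin{pmatrix}0&a&b\\a&0&c\\b&c&0\end{pmatrix},\qquad
\det(XI-\bA)=X^3-(a^2+b^2+c^2)X-2abc.
\]
The eigenvalue of smallest valuation is $\lambda\sim-2bc/a$, and its only pivot
is $3$. The third column of the adjugate is
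$(b\lambda+ac,\,c\lambda+ab,\,\lambda^2-a^2)^T$, which is entrywise equivalent
to $(ac,\,ab,\,-a^2)^T$. The first column contains $a\lambda+bc$, whose
counterpart over $\smax$ is balanced.
\end{example}

\section{Real parts of eigenvalues and a tropical Routh--Hurwitz criterion}
\label{sec:real}

In this section we work in setting (U), with $A$ generic. If $\gamma$ has even
multiplicity $\nu$, each eigenvalue $\lambda$ of valuation $\gamma$ has a
unique partner $\lambda'\sim-\lambda$ among the eigenvalues. We compute the
leading term of $\lambda+\lambda'$.

\subsection{The residual graph}

Let $M$ be the perfect matching of $\cB$ with exponent $\alpha^-$. Denote by
$b_e$ the value of an edge $e$, and by $m_i$ the value of the edge of $M$ in
row $i$. The \emph{residual graph} has the rows as nodes. An edge $e\notin M$
which joins row $i$ to the column matched to row $j$ gives an arc $i\to j$ of
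value $h_e=-b_e/m_i$. Let $H_{ij}$ be the sum of the values of the arcs
$i\to j$. Up to a permutation of the columns,
\begin{equation}\label{eq:res}
XI-Y=\diag(m_1,\dots,m_n)(I-H).
\end{equation}
The value $h(W)$ of a walk $W$ is the product of the values of its arcs. It has
the form $\pm y^\alpha X^{-\ell(\alpha)}$ with $\alpha\in\Z^E$. We call
$\omega_\gamma(\alpha)$ the weight of $W$. We say that $W$ is \emph{odd} if
$\ell(\alpha)$ is odd. This parity need not be that of the number of arcs.

Elementary cycles of the residual graph correspond to $M$-alternating cycles.
Switching $M$ along such a cycle $C$ multiplies its term in the determinant by
$-h(C)$. In setting (U), a matching is determined by its exponent. So
Lemma~\ref{lem:two} shows that exactly one elementary cycle $C_0$ has weight
$0$, and that all the others have negative weight. The exponent of $C_0$ is
$\beta$, and $h(C_0)=\mu_\gamma X^{-\nu}$ at $y=\ba$.

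Fix a node $s$ of $C_0$. An \emph{excursion} is a nonempty walk from $s$ to $s$
with no intermediate visit to $s$. The \emph{double cover} of the residual
graph has nodes $(i,\kappa)$ with $\kappa\in\Z/2\Z$, and a lifted arc changes
$\kappa$ exactly when it is odd. Odd excursions lift to walks from $(s,0)$ to
$(s,1)$. Closed walks avoiding $s$ have negative weight. Hence, if an odd
excursion exists, there is one of maximal weight, and every such
\emph{optimal} odd excursion lifts to an elementary path.

\begin{lemma}\label{lem:odd}
All optimal odd excursions have the same value.
\end{lemma}

\begin{proof}
Such an excursion leaves each node at most twice. So its exponent has entries
in $\{-2,-1,0\}$ on $M$ and in $\{0,1,2\}$ outside $M$, and its length lies
between $-2n$ and $2n$. Let $\delta$ be the difference of two such exponents.
As $\|\beta\|_\infty=1$, Lemma~\ref{lem:tie} shows that $\delta$ is a multiple
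of $\beta$.

Put $\varphi(\alpha)=\sum_j\alpha_{sj}$ if $m_s=X$, and
$\varphi(\alpha)=-\alpha_e$ if $m_s=-y_e$. In both cases, $\varphi$ counts the
arcs of a walk that leave $s$. So $\varphi(\delta)=0$ and $\varphi(\beta)=1$,
whence $\delta=0$.

It remains to see that the exponent determines the sign. The exponent of a
variable outside $M$ is the number of uses of its arc. In a row with
$m_i=-y_e$, the exponent of $y_e$ gives the number of departures from $i$,
hence the number of uses of the $X$-edge. So the two excursions use the same
multiset of arcs.
\end{proof}

\subsection{Sums of nearly opposite eigenvalues}

\begin{theorem}\label{th:odd}
Let $\bA$ be any lift of $A$, and let $\lambda$ and $\lambda'\sim-\lambda$ be
eigenvalues of valuation $\gamma$. If there is no odd excursion, then
$\lambda+\lambda'=0$. Otherwise, let $N$ be the number of optimal odd
excursions, and let $\varepsilon y^\alpha X^{-\ell(\alpha)}$ be their common
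value, with $\varepsilon=\pm1$. Then
\begin{equation}\label{eq:sum}
\lambda+\lambda'\sim\frac{2N}{\nu}\,\varepsilon\,\ba^\alpha\,
\lambda^{1-\ell(\alpha)}.
\end{equation}
\end{theorem}

\begin{proof}
Substitute $y=\ba$. Let $H'$ be the matrix $H$ with row and column $s$ deleted.
Denote by $H_{s\cdot}$ and $H_{\cdot s}$ this row and this column without their
common entry. Put
\[
Q(X)=\det(I-H'),\qquad F(X)=H_{ss}+H_{s\cdot}(I-H')^{-1}H_{\cdot s}.
\]
Then $\det(I-H)=Q(1-F)$. So $F=P/Q$, where $P=Q-\det(I-H)$. Expanding both
determinants in cycles, we see that $Q-1$ and $P-\mu_\gamma X^{-\nu}$ are sums
of Laurent monomials of negative weight. In particular $Q(X)\sim1$ whenever
$\val(X)=\gamma$. By \eqref{eq:res},
\[
F(\lambda)=F(\lambda')=1.
\]
Put $\xi=-\lambda'$, so that $\xi\sim\lambda$. We estimate in two ways the
quantity
\[
F(\xi)-F(\lambda)=F(\xi)-F(-\xi).
\]

For the left side, write $X=\lambda z$. The Laurent polynomials $P(\lambda z)$
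and $Q(\lambda z)$ have coefficients of nonpositive valuation. Modulo the
elements of negative valuation, they reduce to $z^{-\nu}$ and $1$. Their
divided differences between $z=1$ and $z=\xi/\lambda$ are therefore
$-\nu+o(1)$ and $o(1)$. This gives
\begin{equation}\label{eq:left}
F(\xi)-F(\lambda)=(\xi/\lambda-1)(-\nu+o(1))
=\frac{\lambda+\lambda'}{\lambda}\,(\nu+o(1)).
\end{equation}

The right side is $2F_1(\xi)$, where $R_0$ and $R_1$ denote the even and odd
parts of a rational function $R$. The map
$R\mapsto\left(\begin{smallmatrix}R_0&R_1\\R_1&R_0\end{smallmatrix}\right)$ is
a ring homomorphism. Applied entrywise, it sends $H$ to the matrix
$\widehat H$ of the double cover. So $F_1$ is the entry $((s,0),(s,1))$ of
\[
\widehat H_{ss}+\widehat H_{s\cdot}(I-\widehat H')^{-1}\widehat H_{\cdot s}.
\]
By \eqref{eq:det} and \eqref{eq:adj}, an entry of $(I-\widehat H')^{-1}$ is a
sum over elementary paths, in which the value of each path is multiplied by a
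ratio of two principal minors of $I-\widehat H'$. All the cycles of
$\widehat H'$ have negative weight, so these minors are equivalent to $1$ at
$X=\xi$. Hence
\[
F_1(\xi)=\sum_Wh(W)(\xi)\,(1+o(1)),
\]
where $W$ runs over the odd excursions that lift to elementary paths.

If there is no odd excursion, then $F_1(\xi)=0$, and \eqref{eq:left} gives
$\lambda+\lambda'=0$. Otherwise, Lemma~\ref{lem:odd} gives
$F_1(\xi)\sim N\varepsilon\,\ba^\alpha\lambda^{-\ell(\alpha)}$. Comparing with
\eqref{eq:left} proves \eqref{eq:sum}.
\end{proof}

\subsection{Inertia and stability}

With the notation of Theorem~\ref{th:odd}, define the \emph{growth sign} of
$\gamma$ as the sign of $(-1)^{(1-\ell(\alpha))/2}\varepsilon\,\ba^\alpha$, or
as $0$ if there is no odd excursion. It depends only on $A$. A matrix is
\emph{stable} if all its eigenvalues have negative real part.

\begin{corollary}\label{cor:RH}
Let $A$ be generic. The multiset of the pairs
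$(\sv(\re\lambda),\sv(\im\lambda))$, where $\lambda$ runs over the eigenvalues,
is the same for all lifts of $A$. In particular, all lifts have the same
inertia. They are stable if and only if the multiplicities of the tropical
eigenvalues sum to $n$, and every tropical eigenvalue $\gamma$ satisfies
$\mu_\gamma<0$ and has either multiplicity $1$, or multiplicity $2$ and a
negative growth sign.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:val}, the eigenvalues of valuation $\gamma$ satisfy
$\lambda\sim\zeta\rho$, where $\rho>0$ has valuation $\gamma$ and $\zeta$ runs
over the $\nu$-th roots of the sign of $\mu_\gamma$. If $\zeta=\pm1$, then
$\lambda\in\cL$. If $\zeta\notin\{\pm1,\pm\ii\}$, both parts of $\lambda$ have
valuation $\gamma$ and the signs of the corresponding parts of $\zeta$. If
$\zeta=\pm\ii$, then $\im\lambda\sim\pm\rho$ and $\lambda'=\bar\lambda$.
Theorem~\ref{th:odd} then shows that the sign of $\re\lambda$ is the growth
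sign. When this sign is nonzero, it also gives
\[
\val(\re\lambda)=\gamma+\omega_\gamma(\alpha).
\]
This proves the first assertion. For the last one, the condition on the sum of
the multiplicities excludes the eigenvalue $0$. If $\mu_\gamma>0$ or $\nu\ge3$,
some $\zeta$ has positive real part. The remaining cases are $\zeta=-1$ and
$\zeta=\pm\ii$.
\end{proof}

\begin{example}\label{ex:RH}
Let $b,c,d>0$ and $p,q\ne0$ have generic valuations with $\val(pq)<\val(bc)$,
and let
\[
\bA=\begin{pmatrix}0&b&p\\-c&0&0\\q&0&-d\end{pmatrix},\qquad
\det(XI-\bA)=X^3+dX^2+(bc-pq)X+bcd.
\]
The eigenvalues are equivalent to $-d$ and to $\pm\ii\sqrt{bc}$. Let $\lambda$
be one of the last two. If $\val(d^2)>\val(bc)$, the optimal odd excursion is
$1\to3\to1$, and $\re\lambda\sim pq/(2d)$. If $\val(d^2)<\val(bc)$, it is
$1\to3\to3\to1$, and $\re\lambda\sim pqd/(2bc)$. So $\bA$ is stable exactly
when $pq<0$, in agreement with the classical test $d(bc-pq)>bcd$. The
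characteristic polynomial of $\sv(\bA)$ over $\smax$ does not depend on the
sign of $pq$.
\end{example}

\section{Eigenvectors of matrices with arbitrary moduli}\label{sec:free}

We now allow any ties among the $w_e$, and put the genericity assumption on the
lift. Signs play no role in this section.

\begin{definition}
A matrix $\bA$ over $\cK$ with the zero pattern of $A$, symmetric in setting
(S), is a \emph{free lift} of $|A|$ if
\[
\val(g(\ba))=\max\Big\{\sum_e\alpha_ew_e: g_\alpha\ne0\Big\}
\quad\text{for all }g=\sum_\alpha g_\alpha y^\alpha\in\Q[y].
\]
\end{definition}

For instance, series $\ba_e=c_et^{w_e}(1+o(1))$ form a free lift as soon as the
$c_e$ are algebraically independent over $\Q$. This holds for almost all real
or complex leading coefficients.

Let $\gamma$ be a tropical eigenvalue. The \emph{critical graph} $\cG_\gamma$
is the union of the optimal perfect matchings of $\cB$ at $\gamma$. For a
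connected component $C$ of $\cG_\gamma$, let $\nu_C$ be the difference between
the largest and the smallest number of $X$-edges that an optimal matching has
in $C$. Two optimal matchings differ by alternating cycles, each of which can
be switched separately without changing the weight. So optimal matchings can be
chosen independently in the components, and $\sum_C\nu_C$ is the multiplicity
of $\gamma$. Put
\[
T=\big|(\gamma I\ominus A)^{\adj}\big|.
\]
Thus $T_{jr}$ is the value of the assignment problem with row $r$ and column
$j$ deleted.

\begin{lemma}\label{lem:col}
If two rows $r,r'$ lie in the same component of $\cG_\gamma$, the columns
$T_{:,r}$ and $T_{:,r'}$ differ by an additive constant.
\end{lemma}

\begin{proof}
Fix an optimal matching. Orient its edges from columns to rows, with negated
weights, and the other edges of $\cB$ from rows to columns. There is no cycle
of positive weight. Taking symmetric differences shows that $T_{jr}$ is the
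weight of the optimal matching plus the maximal weight of a path from column
$j$ to row $r$. In a component with at least two rows, every edge lies on a
directed cycle of weight $0$. So $r$ and $r'$ lie on a closed walk of weight
$0$, and the result follows.
\end{proof}

\begin{theorem}\label{th:free}
Let $A$ be arbitrary, and let $\bA$ be a free lift of $|A|$. The nonzero
eigenvalues of $\bA$ are simple. Those of valuation $\gamma$ can be distributed
among the components of $\cG_\gamma$, with $\nu_C$ eigenvalues assigned to each
component $C$, so that the following properties hold for every $\lambda$
assigned to $C$.
\begin{enumerate}
\item For every row $r$ of $C$, there is an eigenvector $x$ associated to
$\lambda$ such that $\val(x)=T_{:,r}$.
\item For some row $r$ of $C$, one can take
$x=(\lambda I-\bA)^{\adj}_{:,r}$. Each nonzero coordinate $x_j$ is then
equivalent to the sum of the optimal terms of \eqref{eq:adj}.
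\end{enumerate}
\end{theorem}

\begin{proof}
Order $\Gamma'=\Gamma\times\Q^E$ lexicographically, and let
$\st:\Gamma'\to\Gamma$ be the projection. Put $w'_e=(w_e,\mathbf 1_e)$, where
$\mathbf 1_e$ is the $e$-th unit vector. These moduli are linearly independent
over $\Q$. So Section~\ref{sec:gen} applies to the matrix $\bA'$ with entries
$\ba'_e=t^{w'_e}$ in the field of Hahn series over $\Gamma'$, with its
valuation $\val'$.

The map $\st\circ\val'$ is also a valuation, and $\bA'$ is a free lift of $|A|$
for it. Hence $\ba'\mapsto\ba$ defines an isomorphism of valued fields
$\Q(\ba')\to\Q(\ba)$. All the extensions of a valuation to an algebraic closure
are conjugate \cite[Section~3.2]{EP}. So this map extends to an isomorphism of
the algebraic closures which preserves valuations. It therefore suffices to
prove the theorem for $\bA'$ and $\st\circ\val'$. Simplicity follows from
Proposition~\ref{prop:val}.

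Let $\gamma'_1<\dots<\gamma'_k$ be the tropical eigenvalues for $w'$ that
project to $\gamma$, with multiplicities $\nu_1,\dots,\nu_k$. They cut
$\st^{-1}(\gamma)$ into $k+1$ intervals. Choose matchings $M_0,\dots,M_k$ that
are optimal for $w'$ on these intervals. They are all optimal for $w$ at
$\gamma$. The first and last intervals are unbounded in $\st^{-1}(\gamma)$, so
$M_0$ minimizes and $M_k$ maximizes the number of $X$-edges among such
matchings. The same is then true in each component of $\cG_\gamma$.

We can choose the $M_q$ successively so that $M_q$ differs from $M_{q-1}$ by a
single cycle. Indeed, switching any one cycle of their symmetric difference
gives a matching that is optimal at $\gamma'_q$. Some cycle changes the number
of $X$-edges. By Lemma~\ref{lem:two}, switching this cycle gives a matching
with the exponent of $M_q$, which can replace $M_q$.

This cycle lies in one component $C$. Assign to $C$ the $\nu_q$ eigenvalues
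with $\val'(\lambda)=\gamma'_q$. Switching the cycle increases the number of
$X$-edges by $\nu_q$. Summing over $q$, we see that $C$ receives exactly
$\nu_C$ eigenvalues.

The cycle contains an $X$-edge $(r,r)$. Then $r$ is a row of $C$ and a pivot of
$\gamma'_q$. By Theorem~\ref{th:vec}, column $r$ of
$(\lambda I-\bA')^{\adj}$ is an eigenvector, and the valuation $\val'$ of each
coordinate is the value of the corresponding assignment problem for $w'$ at
$\gamma'_q$. The map $\st$ preserves sums and maxima, so it sends this value to
$T_{jr}$. Thus the optimal terms do not cancel, which proves (2). Assertion (1)
follows from Lemma~\ref{lem:col} by rescaling $x$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Computing the spectral data}

\begin{proposition}\label{prop:alg}
For a generic matrix, all the signs and valuations in
Proposition~\ref{prop:val}, Theorem~\ref{th:vec} and Corollaries~\ref{cor:sym}
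and~\ref{cor:RH} can be computed by solving $O(n^2)$ assignment problems and
$O(n)$ longest path problems without positive cycles, all on $O(n)$ nodes.
\end{proposition}

\begin{proof}
The tropical eigenvalues are the breakpoints of the convex function
$\gamma\mapsto\max_\alpha\omega_\gamma(\alpha)$, where $\alpha$ runs over the
exponents of the determinant. We find them by the usual method of intersecting
lines, see \cite{BB}. Start with $\alpha=0$ and with the best exponent of
maximal length, given by an assignment problem with lexicographic weights.
Solve an assignment problem at the point where the two lines meet. Either this
point is a breakpoint, or we obtain a line of intermediate slope and recurse on
both sides. The slopes are integers between $-n$ and $0$, so $O(n)$ problems
suffice.

By Lemma~\ref{lem:two}, this gives $\alpha^-$ and $\alpha^+$, hence a pivot,
for each $\gamma$. Each coordinate of an eigenvector requires one more
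assignment problem. By Lemma~\ref{lem:exp}, the sign of a coefficient can be
read from any one optimal matching. An optimal odd excursion is a longest path
in the double cover, whose interior avoids $(s,0)$ and $(s,1)$.
\end{proof}

The computation uses polynomially many additions, subtractions, comparisons and
divisions by integers at most $n$ in $\Gamma$. For rational data it is strongly
polynomial. This remains true after the perturbation used in
Section~\ref{sec:free}, which adds $|E|$ rational coordinates of polynomial
size to each number.

\subsection{Orthogonal decompositions over $\smax$}

In this subsection, the entries of $A$ may be zero or balanced, and no
genericity is assumed. Put $\|A\|=\max_{i,j}|a_{ij}|$. A square matrix $U$ with
signed entries is \emph{orthogonal} if $U^TU\bal I$ and $UU^T\bal I$. The
existence of the decompositions (2) and (3) below, and the idea of deriving
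them from a lift, are due to De Schutter and De Moor \cite{DD}.

\begin{theorem}\label{th:dec}
Let $A\in\smax^{m\times n}$. The following decompositions can be computed in
strongly polynomial time.
\begin{enumerate}
\item If $A$ is symmetric: an orthogonal $U$ and a signed diagonal $\Lambda$
such that $A\bal U\Lambda U^T$ and $AU\bal U\Lambda$.
\item Orthogonal matrices $U,V$ and an $m\times n$ diagonal matrix $\Sigma$,
whose diagonal entries are positive or zero and satisfy
$\|A\|=\Sigma_{11}\ge\Sigma_{22}\ge\cdots$, such that $A\bal U\Sigma V^T$.
\item An orthogonal $Q$ and a signed upper triangular $R$ such that
$A\bal QR$ and $\|R\|=\|A\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (2), we transpose if necessary so that $m\ge n$. If $m>n$, we add $m-n$
\emph{padding columns}. Let $E$ be the set of all positions, unordered in case
(1). Order $\Gamma'=\Q\times\Q\times\Gamma\times\Q^E$ lexicographically, and
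put
\[
w'_e=\begin{cases}
(0,0,|a_e|,\mathbf 1_e)&\text{if }a_e\ne\zero,\\
(0,-1,0,\mathbf 1_e)&\text{if }a_e=\zero,\\
(-1,0,0,\mathbf 1_e)&\text{in a padding column.}
\end{cases}
\]
Let $\bA$ be the matrix of Hahn series with entries $-t^{w'_e}$ where $a_e$ is
negative, and $t^{w'_e}$ elsewhere. The $w'_e$ are linearly independent over
$\Q$. In particular, $\sv(\bA)$ is generic and $\bA$ has full rank.

Let $\mathcal O$ be the ring of the series whose valuation has its first two
coordinates lexicographically at most $(0,0)$. Define
$\pi:\mathcal O\to\smax(\Gamma)$ as follows. If $\val(x)=(0,0,\gamma,\cdot)$,
then $\pi(x)$ has modulus $\gamma$ and the sign of $x$. Otherwise
$\pi(x)=\zero$. The map $\pi$ is multiplicative and $\pi(-x)=\ominus\pi(x)$. In
a vanishing sum of nonzero elements, both signs occur among the terms of
largest valuation. Hence
\begin{equation}\label{eq:pi}
\sum_kx_k=0\quad\Longrightarrow\quad\bigoplus_k\pi(x_k)\bal\zero
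\qquad(x_k\in\mathcal O).
\end{equation}
So $\pi$ turns matrix identities over $\mathcal O$ into balances. Moreover, $A$
is obtained from the first $n$ columns of $\pi(\bA)$ by adding balanced
elements, and such an addition preserves balances. The classical factors of
$\bA$ have entries in $\mathcal O$, since these are bounded by $1$ or by the
Euclidean norm of $\bA$. It remains to compute their signed valuations and to
remove the padding.

(1) All the eigenvalues of $\bA$ are nonzero. Proposition~\ref{prop:alg}
computes the signed valuations of an orthogonal diagonalization of $\bA$, and
we apply $\pi$.

(2) The matrix
$\left(\begin{smallmatrix}0&\bA\\\bA^T&0\end{smallmatrix}\right)$ is
nonsingular, and is a lift of a generic matrix in setting (S). Its positive
eigenvalues are the singular values $\sigma_1>\dots>\sigma_m$ of $\bA$. The
associated unit eigenvectors are $(u_k,v_k)/\sqrt2$, where $u_k$ and $v_k$ are
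the singular vectors. Proposition~\ref{prop:alg} computes their signed
valuations.

The first $n$ columns of $\bA$ have rank $n$. They lie in the real closed
subfield of the series whose exponents have first coordinate $0$. Their
smallest singular value is a positive element of this subfield, and is a lower
bound for $\sigma_n$. So the first coordinate of $\val(\sigma_k)$ is $0$ for
$k\le n$. From $v_k=\sigma_k^{-1}\bA^Tu_k$, we deduce that $\pi$ sends the last
$m-n$ entries of $v_k$ to $\zero$ for $k\le n$. For $k>n$, $\sigma_k$ is at
most the norm of the padding, so $\pi(\sigma_k)=\zero$.

Let $U$ have columns $\pi(u_k)$, and put $\Sigma_{kk}=\pi(\sigma_k)$ for
$k\le n$. Let $V$ be the leading $n\times n$ block of the matrix with columns
$\pi(v_k)$. By \eqref{eq:pi}, $U$ is orthogonal, $V^TV\bal I$ and
$A\bal U\Sigma V^T$. The two off-diagonal blocks of an orthogonal matrix have
the same Euclidean norm, so $\pi$ also sends the first $n$ entries of $v_k$ to
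$\zero$ for $k>n$. This gives $VV^T\bal I$. Finally, $\val(\sigma_1)$ is the
largest valuation of an entry of $\bA$, so $\Sigma_{11}=\|A\|$.

(3) Write $\bA=\mathbf{QR}$ with positive diagonal entries $r_{kk}$, and let
$q_k$ be the columns of $\mathbf Q$. For a list $J$ of at most $m$ distinct
columns, let $\bA_J$ be the corresponding submatrix, and put
\[
G_J=\bA_J^T\bA_J,\qquad
N_J=\begin{pmatrix}I&-\bA_J\\-\bA_J^T&0\end{pmatrix}.
\]
If $g$ is the last column of $G_J^{-1}$, the last column of $N_J^{-1}$ is
$-(\bA_Jg,\,g)$. Lemma~\ref{lem:exp} applies to $N_J$ with $z_i\in\{0,1\}$, and
distinct monomials in the entries of $\bA$ have distinct valuations. So one
assignment problem gives the signed valuation of $\det N_J$, or of any of its
cofactors. We can therefore compute $\sv(g)$ and $\sv(\bA_Jg)$.

For $J=(1,\dots,k)$, we have $g_k=r_{kk}^{-2}$ and $\bA_Jg=q_k/r_{kk}$. For
$J=(1,\dots,k,j)$ with $k<m$ and $k<j$, we have
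$g_k/g_{k+1}=-r_{kj}/r_{kk}$. For $j>m$, we have
\[
r_{mj}/r_{mm}=\det\bA_{(1,\dots,m-1,j)}\big/\det\bA_{(1,\dots,m)},
\]
and each of these determinants again requires one assignment problem. This
gives $\sv(\mathbf Q)$ and $\sv(\mathbf R)$. Take $Q=\pi(\mathbf Q)$, and let
$R$ consist of the first $n$ columns of $\pi(\mathbf R)$. Corresponding columns
of $\mathbf R$ and $\bA$ have the same Euclidean norm, so $\|R\|=\|A\|$.
\end{proof}

\subsection{Parametric families of real matrices}

The results of Sections~\ref{sec:gen} and~\ref{sec:real} do not require series
expansions. Let $\bA(t)$ be real matrices with a fixed sign pattern, whose
nonzero entries satisfy
\[
\lim_{t\to\infty}\frac{\log|\ba_e(t)|}{\log t}=w_e,
\]
where $w\in\R^E$ is generic. Any sequence $t_k\to\infty$ defines an element $t$
of a nonprincipal ultrapower of $\R$, which is a real closed field. The
elements $x$ such that $|x|\le t^\epsilon$ for all real $\epsilon>0$ form a
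convex valuation ring. For this valuation, $\ba_e(t)$ and $t^{w_e}$ have the
same value. So $\bA(t)$ is a lift of a generic matrix which does not depend on
the sequence or on the ultrafilter.

It follows that the signs computed above are correct for all large $t$, and
that the valuations are the log-limits of the corresponding quantities. In
particular, Corollary~\ref{cor:RH} decides the stability of $\bA(t)$ for large
$t$ from the signs and the exponents alone.

\end{document}
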